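\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ledot}{\,\cdot\,}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp space-time estimates for soliton resolution]{Sharp space-time estimates for the soliton resolution of reflectionless solutions of the Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Korteweg--de Vries equation, long-time asymptotics, generalized soliton solutions, space-time estimates}
\subjclass[2020]{Primary 37K40, 35Q53; Secondary 35B40, 34L15}

\begin{abstract}
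A solution of the Korteweg--de Vries equation with reflectionless initial data in $L^a$, $1\le a<\infty$, is shown to differ from a linear superposition of its solitons by a remainder in $L^p_tL^r_x$, with a bound in terms of the norm of the data alone. We determine the exact range of exponents $(p,r)$, endpoints included. The remainder tends to zero uniformly for all reflectionless data that vanish at infinity, and the phases of the solitons converge as $t\to\infty$ precisely when the data are integrable near $+\infty$.
\end{abstract}

\maketitle

\section{Introduction}

In this article we estimate how far a reflectionless solution of the Korteweg--de Vries equation
\begin{align}
 q_t=6qq_x-q_{xxx}
\end{align}
can be from a linear superposition of solitons. The classical reflectionless solutions are the multisolitons, which in Hirota's form~\cite{hi71} read
\begin{align}\label{eqnHirota}
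 q(x,t)=-2\frac{\partial^2}{\partial x^2}\log\sum_{X\subseteq\{1,\ldots,N\}}\,\prod_{n\in X}\E^{2\zeta_n}\prod_{\substack{m,n\in X\\ m<n}}A_{mn},\qquad A_{mn}=\biggl(\frac{\kappa_m-\kappa_n}{\kappa_m+\kappa_n}\biggr)^2,
\end{align}
where $\zeta_n=\kappa_n(z_n+4\kappa_n^2t-x)$ with distinct $\kappa_n>0$ and real $z_n$. The numbers $-\kappa_n^2$ are the eigenvalues of $-d^2/dx^2+q(\ledot,t)$. Given centers $y_n(t)$, define a remainder $R$ by
\begin{align}\label{eqnR}
 q(x,t)=-2\sum_{n=1}^N Q_{\kappa_n,y_n(t)}(x)+R(x,t),\qquad Q_{k,y}(x)=\frac{k^2}{\cosh^2(k(x-y))}.
\end{align}
It is classical~\cite{ta72,wato72} that $R(\ledot,t)\to0$ uniformly as $t\to\infty$ if
\begin{align}\label{eqnLines}
 y_n(t)=4\kappa_n^2t+\xi_n/\kappa_n
\end{align}
with suitable constants $\xi_n$.

Limits of multisolitons were studied by Marchenko~\cite{ma91} and by Gesztesy, Karwowski and Zhao~\cite{gekazh92}, and the integrable ones were classified by Hryniv, Melnyk and Mykytyuk~\cite{hrmemy21}. The work closest to ours is that of Eckhardt~\cite[Theorem~4.1]{ec23}. Following a more restrictive result of Novoksh\"enov~\cite{no92}, he proved uniform convergence with the centers~\eqref{eqnLines} for all integrable reflectionless data, where $N$ may be infinite. His argument is based on compactness and gives no bound on $R$. Infinite superpositions for the Benjamin--Ono equation have since been treated in~\cite{gage26,pati26}, and the problem of locating the solitons in~\eqref{eqnHirota} for large $N$ is considered in~\cite{do26}. We are not aware of an earlier estimate that expresses decay of $R$ uniformly in the number, the sizes and the positions of the solitons.

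Our main result, Theorem~\ref{thmMain}, provides such estimates. For integrable reflectionless data, the centers can be chosen so that
\begin{align}\label{eqnL1}
 \int_\R\Bigl(\|R(\ledot,t)\|_\infty^{5/2}+\|R(\ledot,t)\|_3^3\Bigr)dt\le C\|q(\ledot,0)\|_1^2
\end{align}
with an absolute constant $C$. In particular, the uniform error exceeds $\varepsilon$ only on a set of times of measure at most $C\varepsilon^{-5/2}\|q(\ledot,0)\|_1^2$. More generally, for reflectionless data in $L^a(\R)$ with $1\le a<\infty$, we prove that $R(\ledot,t)\to0$ in $L^a\cap L^\infty$ and we bound $R$ in $L^p_tL^r_x$ whenever
\begin{align}\label{eqnRange}
 \frac{4a+1}{p}+\frac1r\le2\qquad\text{and}\qquad\frac{a+1}{p}+\frac ar\le1.
\end{align}
Theorem~\ref{thmSharp} shows that this is the exact range, even if the amplitudes of the solitons may be modulated as well. It also shows that there is no rate of convergence pointwise in time, so that the integration over time cannot be avoided.

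We also determine the role of integrability. Uniform convergence of $R$ to zero holds for all reflectionless data that vanish at infinity, without any rate of decay. By Theorem~\ref{thmPhase}, the centers approach lines~\eqref{eqnLines} if and only if the data are integrable near $+\infty$. Consequently, Eckhardt's asymptotics with constant phases extend to data in $L^{3/2}(-\infty,0)$ and $L^1(0,\infty)$, and for integrable data they also hold in the norm of $L^1(\R)$. That infinitely many small solitons can make a large one drift away from every line was first shown by an example of Martel and Merle~\cite{mame05}.

The centers in~\eqref{eqnL1} cannot be the lines~\eqref{eqnLines}, because collisions displace solitons. Ours are measurable functions that come from a construction at fixed time rather than from a formula. The full range~\eqref{eqnRange} fails in the presence of radiation (Remark~\ref{remRad}), but we do not know whether part of it, such as $p=r=5$ for $a=2$, remains valid for arbitrary data.

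The proof has a static and a dynamic part. In Section~\ref{secSup} we pass from local approximations by solitons to a superposition with the exact parameters $\kappa_n$. In Section~\ref{secPot} we bound the error of the local approximations by the overlaps of squared eigenfunctions. In Section~\ref{secSol} we bound the time integrals of these overlaps by a monotonicity formula. The functional used there is modeled on the interaction potentials of Glimm~\cite{gl65} and on interaction Morawetz functionals~\cite{plve09}; see~\cite{tao07} for a related monotonicity formula. The last two sections deal with optimality and with the phases.

\section{Superpositions of solitons}\label{secSup}

We fix $a\in[1,\infty)$ and set
\begin{align}
 \nu=2a+\tfrac14,\qquad\beta=2a+\tfrac12.
\end{align}
Unless stated otherwise, the constants implied by $\lesssim$ and $\asymp$ depend only on $a$. We will use that
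\begin{align}\label{eqnQ}
 Q_{k,y}(x)\le\min\bigl\{4k^2\E^{-2k|x-y|},(x-y)^{-2}\bigr\},\qquad\int_\R Q_{k,y}=2k.
\end{align}
We also need the Lieb--Thirring inequality~\cite{lith76,we96}: for $V\ge0$ and $\gamma\ge1/2$, the negative eigenvalues $\lambda$ of $-d^2/dx^2-2V$ in $L^2(\R)$ satisfy
\begin{align}\label{eqnLT}
 \sum|\lambda|^\gamma\le C_\gamma\int_\R V^{\gamma+1/2}.
\end{align}
The first lemma allows us to add up errors that live on different scales.

\begin{lemma}\label{lemSum}
Let the points $s_i$ belong to closed intervals with disjoint interiors and lengths at least $1/k_i$, let $0\le\varepsilon_i\le k_i^2$, and set $F(x)=\sum_i\varepsilon_i\E^{-k_i|x-s_i|/2}$. For $\mu\ge1$ and $\theta>0$ one has
\begin{align}
 \|F\|_\infty^{\mu+\theta}\lesssim\sup_i\varepsilon_i^\mu k_i^{2\theta},\qquad\int_\R F^{\mu+\theta}\lesssim\sum_i\varepsilon_i^\mu k_i^{2\theta-1},
\end{align}
with constants depending only on $\mu$ and $\theta$.
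\end{lemma}

\begin{proof}
For $k\in2^\Z$, let $F_k$ be the part of $F$ with $k\le k_i<2k$. An interval of length $1/k$ contains at most four of the corresponding points $s_i$, so the corresponding exponentials have a bounded sum. Hence $F_k\lesssim k^2$, and by H\"older's inequality
\begin{align*}
 F_k(x)^\mu\lesssim\sum_{k\le k_i<2k}\varepsilon_i^\mu\E^{-k_i|x-s_i|/2}.
\end{align*}
The supremum and the integral of $G=\sup_kk^{2\theta}F_k^\mu$ are therefore bounded by multiples of the two right-hand sides in the claim. It remains to note that
\[
 F\lesssim\sum_{k\in2^\Z}\min\bigl\{k^2,(k^{-2\theta}G)^{1/\mu}\bigr\}\lesssim G^{1/(\mu+\theta)}.\qedhere
\]
\end{proof}

Now let $V\ge0$ be continuous and tend to zero at $\pm\infty$. Denote the negative eigenvalues of $H=-d^2/dx^2-2V$ by $-\kappa_1^2<-\kappa_2^2<\cdots$ and their number by $N\le\infty$. We call an interval $J$ a \emph{core} with parameters $(k,y,\eta)$ if
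\begin{align}
 0<\eta\le c_0k^2,\qquad J=\{Q_{k,y}\ge\eta\},\qquad|V-Q_{k,y}|\le2\eta\ \text{ on }J,
\end{align}
where $c_0>0$ is a small absolute constant fixed in the next proof.

\begin{theorem}\label{thmMatch}
Cut $\R$ at a locally finite set of points into intervals $J$, some of which are designated as cores, and let $\Gamma$ be the union of the others. Put $d_J=\eta^\nu k^{1/2}$ for a core and $d_J=\sup_JV^\beta$ otherwise, and set
\begin{align*}
 D_\infty=\sup_Jd_J,\qquad D_1=\sum_Jd_J+\int_\Gamma V^{2a+1}.
\end{align*}
Then there are $y_n\in\R$ such that
\begin{align}\label{eqnMatch}
 \Bigl\|V-\sum_nQ_{\kappa_n,y_n}\Bigr\|_\infty^\beta\lesssim D_\infty,\qquad\Bigl\|V-\sum_nQ_{\kappa_n,y_n}\Bigr\|_{2a+1}^{2a+1}\lesssim D_1
\end{align}
and, for every $l$,
\begin{align}\label{eqnTailQ}
 \Bigl\|\sum_{n\ge l}Q_{\kappa_n,y_n}\Bigr\|_\infty\lesssim\kappa_l^2,\qquad\Bigl\|\sum_{n\ge l}Q_{\kappa_n,y_n}\Bigr\|_a^a\lesssim\sum_{n\ge l}\kappa_n^{2a-1}.
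\end{align}
\end{theorem}

\begin{proof}
We use Dirichlet--Neumann bracketing. Consider a core and normalize it so that $k=1$, $y=0$, $J=[-\ell,\ell]$ and $\cosh^{-2}\ell=\eta$, where $\ell\ge2$ if $c_0$ is small. Let $H_0=-d^2/dx^2-2Q_{1,0}$ on $J$. With $\chi(x)=\min\{1,\ell-|x|\}$, the form of $H_0+1$ at $\chi/\cosh$ equals $\int_J\chi'^2\cosh^{-2}\lesssim\eta$. For $s=1+\eta$, the function
\begin{align*}
 \varphi(x)=s\cosh sx-\tanh x\sinh sx
\end{align*}
is a positive even solution of $H_0\varphi=-s^2\varphi$ with
\begin{align*}
 \varphi'(\ell)=(s^2-\eta)\sinh s\ell-s\tanh\ell\cosh s\ell>0.
\end{align*}
Thus the lowest Neumann eigenvalue of $H_0$ is at least $-s^2$. Likewise, the solution $\tanh x$ of $H_0\varphi=0$ shows that the Neumann form is nonnegative on functions that vanish at zero, so the second Neumann eigenvalue is nonnegative.

It follows that the lowest Dirichlet and Neumann eigenvalues of $H$ on any core lie within $C\eta$ of $-k^2$, with an absolute constant $C$. We take $c_0\le1/(2C)$. The other Neumann eigenvalues are at least $-4\eta$. At most four Neumann eigenvalues are negative, since $V\le3Q_{k,y}$ on $J$, the operator $-d^2/dx^2-6Q_{k,y}$ on $\R$ has two negative eigenvalues, and the Dirichlet form domain has codimension two in the Neumann one. For an interval $J$ that is not a core, the same codimension argument and~\eqref{eqnLT} for $V\one_J$ bound $\sum|\lambda|^\beta$ over the negative Neumann eigenvalues by a multiple of $d_J+\int_JV^{2a+1}$. Altogether, the negative Neumann eigenvalues $\lambda$ other than the lowest ones of the cores satisfy
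\begin{align*}
 \sup|\lambda|^\beta\lesssim D_\infty,\qquad\sum|\lambda|^\beta\lesssim D_1.
\end{align*}

Form three families $b^-\le b\le b^+$ by listing the triple $(k^2-C\eta,k^2,k^2+C\eta)$ for each core and the triple $(0,0,|\lambda|)$ for each such $\lambda$. As $V$ vanishes at infinity, they accumulate only at zero. Enumerate the cores as $J_n$ with parameters $(k_n,y_n,\eta_n)$ so that $k_1\ge k_2\ge\cdots$, and continue finite sequences $(k_n)$, $(\kappa_n)$ by zeros. By the min-max principle, $\kappa_n^2$ lies between the $n$-th largest elements of $b^-$ and $b^+$, and so does $k_n^2$. In particular, $\kappa_n\ge k_n/2$. Decreasing rearrangement does not increase distances in $\ell^\nu$ and $\ell^\infty$. Applying this to $(b^\pm)^{\beta/\nu}$ gives
\begin{align}\label{eqnEV}
 \sup_n|\kappa_n^2-k_n^2|^\nu\kappa_n^{1/2}\lesssim D_\infty,\qquad\sum_n|\kappa_n^2-k_n^2|^\nu\kappa_n^{1/2}\lesssim D_1.
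\end{align}

If $k_n>0$, then $y_n$ is already defined and $|J_n|\ge2/k_n\ge1/\kappa_n$. For the remaining $n$, we choose the $y_n$ in any mutually disjoint intervals of lengths $1/\kappa_n$. Lemma~\ref{lemSum} with $\mu=1$, applied to these two groups separately, gives~\eqref{eqnTailQ}; take $\theta=1$ for the first bound and $\theta=a-1$ for the second, which is trivial if $a=1$.

With $Q_{0,y}=0$, the function in~\eqref{eqnMatch} is
\begin{align*}
 \Bigl(V-\sum_n\one_{J_n}Q_{k_n,y_n}\Bigr)-\sum_n\one_{\R\setminus J_n}Q_{k_n,y_n}+\sum_n\bigl(Q_{k_n,y_n}-Q_{\kappa_n,y_n}\bigr).
\end{align*}
The first term satisfies both bounds because $|J_n|\le2\eta_n^{-1/2}$ and $\eta_n^\beta\le d_{J_n}$. A summand of the second term is at most $4\eta_n\E^{-2k_n|x-s|}$, where $s$ is the nearer endpoint of $J_n$. A summand of the third term is $\lesssim|\kappa_n^2-k_n^2|\E^{-k_n|x-y_n|/2}$ in modulus if $\kappa_n\le2k_n$. Otherwise we estimate its two parts separately by~\eqref{eqnQ}, and note that $k_n^{2\beta}\le\kappa_n^{2\beta}\lesssim|\kappa_n^2-k_n^2|^\nu\kappa_n^{1/2}$ in this case. Now~\eqref{eqnMatch} follows from~\eqref{eqnEV} and Lemma~\ref{lemSum} with $\mu=\nu$, where $\theta=1/4$ for the supremum and $\theta=3/4$ for the integral.
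\end{proof}

\section{Reflectionless decaying potentials}\label{secPot}

Following Marchenko~\cite{ma91}, we call $q$ \emph{reflectionless} if it is a locally uniform limit of potentials~\eqref{eqnHirota} (at a fixed time) with uniformly bounded parameters $\kappa_n$. If $\kappa$ is such a bound, then $q$ is analytic in the strip $|\mathrm{Im}\,x|<1/\kappa$ with
\begin{align}\label{eqnStrip}
 |q(x)|\le2\kappa^2(1-\kappa|\mathrm{Im}\,x|)^{-2};
\end{align}
see~\cite{ma91} and~\cite[Section~2.3]{hrmemy21}. The integrable members of this class are the integrable potentials with vanishing reflection coefficient~\cite{hrmemy21}. We call $q$ \emph{decaying} if it tends to zero at $\pm\infty$. By~\eqref{eqnStrip}, this is the case if $q\in L^a(\R)$.

In this section, $q=-2V$ is a reflectionless decaying potential, $-\kappa_1^2<-\kappa_2^2<\cdots$ are the $N\le\infty$ negative eigenvalues of $-d^2/dx^2+q$, and $w_n$ are real eigenfunctions normalized by $\int w_n^2=2\kappa_n$. The following trace formula is classical for multisolitons~\cite{gagrkrmi74}.

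\begin{lemma}\label{lemTrace}
One has $V=\sum_nw_n^2$ and $\sum_n\kappa_n^{-2}w_n^2\le1$.
\end{lemma}

\begin{proof}
For a multisoliton, the Green's function $G$ satisfies
\begin{align*}
 2sG(x,x;-s^2)=\prod_{n=1}^N\frac{s^2-\mu_n(x)^2}{s^2-\kappa_n^2}=1+\frac{V(x)}{s^2}+O(s^{-4})
\end{align*}
with real $\mu_n(x)$; see the proof of~\cite[Theorem~3.1]{ec23}. As a function of $s^2$, this has residue $w_n(x)^2$ at $\kappa_n^2$ and is nonnegative at zero. So the measure $\rho=\sum_n\kappa_n^{-2}w_n(x)^2\delta_{\kappa_n^2}$ has mass at most one, and
\begin{align*}
 2sG(x,x;-s^2)=1+\int\frac{\lambda\,d\rho(\lambda)}{s^2-\lambda},\qquad V(x)=\int\lambda\,d\rho(\lambda).
\end{align*}
Green's functions at nonreal energies converge under bounded, locally uniform convergence of potentials. These two formulas therefore hold for $q$, with a weak limit $\rho$ of mass at most one. Since the negative spectrum is discrete, the first formula shows that the restriction of $\rho$ to $(0,\infty)$ is again $\sum_n\kappa_n^{-2}w_n(x)^2\delta_{\kappa_n^2}$.
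\end{proof}

By the lemma and Jensen's inequality,
\begin{align}\label{eqnTailV}
 \sum_{n\ge l}w_n^2\le\kappa_l^2,\qquad\Bigl\|\sum_{n\ge l}w_n^2\Bigr\|_a^a\le2\sum_{n\ge l}\kappa_n^{2a-1}.
\end{align}
Together with~\eqref{eqnLT}, this gives
\begin{align}\label{eqnNorm}
 \|q\|_a^a\asymp\sum_n\kappa_n^{2a-1}.
\end{align}
If $N\le1$, then $V$ is zero or equal to some $Q_{\kappa_1,y}$. We assume $N\ge2$ for the rest of this section. Note that $V\ge w_1^2>0$.

The vector $w=(w_n)$ is a smooth $\ell^2$-valued solution of the Garnier system
\begin{align}\label{eqnGarnier}
 w''=(K^2-2V)w,\qquad V=|w|^2,\qquad K=\mathrm{diag}(\kappa_n),
\end{align}
and $w$, $w''$ and hence $w'$ vanish at infinity. The Wronskians $W_{mn}=w_mw_n'-w_m'w_n$ satisfy $W_{mn}'=(\kappa_n^2-\kappa_m^2)w_mw_n$. We put $M_j=|K^jw|^2$ and
\begin{align*}
 S=\sum_{m<n}W_{mn}^2=V|w'|^2-\tfrac14V'^2,\qquad T=\sum_{m<n}W_{mn}'^2=VM_2-M_1^2.
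\end{align*}
The next identities come from two of the well-known first integrals of~\eqref{eqnGarnier}.

\begin{lemma}\label{lemId}
One has $|S'|\le2\sqrt{ST}$ and
\begin{align}\label{eqnId}
 \frac{M_1}{V}=V+\frac{V'^2}{4V^2}+\frac{S}{V^2},\qquad(\log V)''\ge-2V,\qquad S''+2VS=4T.
\end{align}
\end{lemma}

\begin{proof}
The first claim is the Cauchy--Schwarz inequality. From~\eqref{eqnGarnier} one finds that $S'=VM_1'-V'M_1$, and then that the functions
\begin{align*}
 |w'|^2-M_1+V^2,\qquad|Kw'|^2-M_2+VM_1+S
\end{align*}
have zero derivative. As they vanish at infinity, they are zero. This yields the first identity in~\eqref{eqnId}, as well as $V''=4M_1-6V^2$ and $M_1''=4M_2-6VM_1-2S$. Hence $(\log V)''=-2V+4S/V^2$ and $S''=VM_1''-V''M_1=4T-2VS$.
\end{proof}

We measure the overlap of the eigenfunctions by
\begin{align}
 E_b=\sum_{m<n}(\kappa_m\kappa_n)^{2b-2}(\kappa_m^2-\kappa_n^2)w_m^2w_n^2,\qquad\omega(J,h)=\sup_{I\subseteq J}\frac{\int_IE_1}{\sqrt h+\int_IV},
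\end{align}
where $b\ge0$, $h>0$ and $I$ runs through the bounded subintervals of an interval $J$. Lemma~\ref{lemTrace} gives $E_0\le V$. By H\"older's inequality, $(\int_IE_1)^a\le(\int_IE_a)(\int_IV)^{a-1}$, and so
\begin{align}\label{eqnHolder}
 \sqrt h\,\omega(J,h)^a\le\int_JE_a.
\end{align}
The main step is to show that small overlap forces $V$ to follow a soliton far into its tails.

\begin{lemma}\label{lemRigid}
There is a constant $C_*\ge1$, depending only on $a$, with the following property. Suppose that $h/100\le V\le100h$ on $[\bar x-h^{-1/2},\bar x+h^{-1/2}]$, that $J$ is an interval containing this one, and that
\begin{align}
 C_*h\bigl(\omega(J,h)/h^2\bigr)^{a/\nu}\le\eta\le h/C_*.
\end{align}
Then there is a function $Q=Q_{k,y}$ with $h/C_*\le Q(\bar x)\le k^2\le C_*h$ such that
\begin{align}\label{eqnRigid}
 |V-Q|\le2\eta\quad\text{and}\quad\tfrac14Q\le V\le\tfrac94Q\qquad\text{on }J\cap\{Q\ge\eta\}.
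\end{align}
\end{lemma}

\begin{proof}
By translation and the scaling $V\mapsto\lambda^2V(\lambda\ledot)$, we may assume that $h=1$ and $\bar x=0$. Since $a/\nu<1/2$, we can write $a/\nu=(1-\sigma)/(2+2\sigma)$ with $\sigma\in(0,1)$. Set
\begin{align*}
 \varepsilon=(\eta/C_*)^{\nu/a}\ge\omega(J,1),\qquad\delta=\varepsilon^{(1-\sigma)/2}=(\eta/C_*)^{1+\sigma}.
\end{align*}
The implied constants below do not depend on $C_*$, and $\delta$ is small if $C_*$ is large.

\emph{Step 1: Choice of $Q$.} By~\eqref{eqnGarnier}, we have $M_j''\ge2M_{j+1}-4VM_j$. Testing against nested cutoff functions in $[-1,1]$ shows that $\int_{-1/2}^{1/2}M_j\le C_j$ for every $j$. In particular, $w''$ is bounded in $L^2(-\frac12,\frac12)$, so that $|w'|\lesssim1$ on this interval. Splitting the sum $T$ according to whether $\kappa_m^2-\kappa_n^2\le\varepsilon^{-\sigma}$ or not gives
\begin{align*}
 T\le\varepsilon^{-\sigma}E_1+\varepsilon^{\sigma j}VM_{j+2}.
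\end{align*}
With $j\ge1/\sigma$ we obtain $\int_{-1/2}^{1/2}T\lesssim\delta^2$. For a cutoff function $\chi$, Lemma~\ref{lemId} gives
\begin{align*}
 \int\chi^2VS\le2\int\chi^2T+2\int|\chi\chi'|\sqrt{ST},
\end{align*}
whence $\int_{-1/4}^{1/4}S\lesssim\delta^2$. Pick $x_0\in[-\frac14,\frac14]$ with $S(x_0)+T(x_0)\lesssim\delta^2$, and define $k$, $y$ and a unit vector $u$ by
\begin{align*}
 k^2=V+\frac{V'^2}{4V^2},\qquad\tanh(k(x_0-y))=-\frac{V'}{2kV},\qquad u=\frac{w}{|w|},
\end{align*}
with all functions evaluated at $x_0$. Then $\phi=Q_{k,y}^{1/2}$ and $|w|$ agree to first order at $x_0$. We have $k\asymp1$ and $\phi(x)\asymp\E^{-k|x-x_0|}$, which gives the claimed bounds on $Q(\bar x)$ and $k$. The difference $v=w-\phi u$ satisfies
\begin{align}\label{eqnData}
 v(x_0)=0,\qquad|v'(x_0)|\lesssim\delta,\qquad|(K^2-k^2)u|\lesssim\delta.
\end{align}
Indeed, at $x_0$ one has $|v'|^2=S/V$, $|(K^2-M_1/V)u|^2=T/V^2$ and $M_1/V-k^2=S/V^2$.

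Let $I$ be the connected component of $\{x\in J:|v(x)|\le\phi(x)/2\}$ that contains $x_0$. Since $|v'|\lesssim1$ near $x_0$, we have $|I|\ge c$ for some $c\asymp1$. On $I$ one has $V\le9\phi^2/4$, and therefore $\int_IE_1\lesssim\varepsilon\le\delta^2$.

\emph{Step 2: Large eigenvalues.} Let $P_0$ and $P$ be the projections onto the coordinates with $\kappa_n\le(1+\sigma)k$ and $\kappa_n\le(1+2\sigma)k$, respectively. By~\eqref{eqnData}, $|(1-P_0)u|\lesssim\delta$. Hence $|P_0w|\ge\phi/4$ on $I$, and thus
\begin{align*}
 E_1\gtrsim\phi^2|K(1-P)w|^2\qquad\text{on }I.
\end{align*}
Each $x\in I$ lies in an interval $I_x\subseteq I$ of length $c$. For $\kappa_n>(1+2\sigma)k$, Sobolev's inequality and~\eqref{eqnGarnier} give
\begin{align*}
 w_n(x)^2\lesssim\|w_n\|_{L^2(I_x)}\bigl(\|w_n\|_{L^2(I_x)}+\|w_n''\|_{L^2(I_x)}\bigr)\lesssim\kappa_n^2\int_{I_x}w_n^2.
\end{align*}
Summing over these $n$, we get $|(1-P)w|\lesssim\delta/\phi$ and hence $|(1-P)v|\lesssim\delta/\phi$ on $I$.

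\emph{Step 3: The other eigenvalues.} Since $\phi''=k^2\phi-2\phi^3$, we have
\begin{align*}
 v''-K^2v=\phi(K^2-k^2)u-2(Vw-\phi^3u),
\end{align*}
and on $I$ the right-hand side has norm $\lesssim\delta\phi+\phi^2|v|$. We apply variation of constants to $Pv$, using~\eqref{eqnData} and $\|K^{-1}\sinh(sK)P\|\lesssim\E^{(1+2\sigma)k|s|}$. Together with Step~2, this shows that $g(x)=\E^{-(1+2\sigma)k|x-x_0|}|v(x)|$ satisfies
\begin{align*}
 g(x)\lesssim\delta+\biggl|\int_{x_0}^x\phi^2g\biggr|,\qquad x\in I.
\end{align*}
Gronwall's inequality yields $|v|\lesssim\delta\phi^{-1-2\sigma}$ on $I$. At points of $I$ where $\phi^2\ge\eta$, it follows for large $C_*$ that
\begin{align*}
 |v|\le\eta/(4\phi)\le\phi/4.
\end{align*}
The interval $J\cap\{\phi^2\ge\eta\}$ contains $x_0$, so by continuity it is contained in $I$. The last display then implies~\eqref{eqnRigid}.
\end{proof}

\begin{corollary}\label{corFlat}
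If $h/100\le V\le100h$ on an interval $I$, then
\begin{align}
 \int_IV^{2a+1}\lesssim h^\beta+\int_IE_a.
\end{align}
\end{corollary}

\begin{proof}
Put $\eta=h/(400C_*)$ and let $J\subseteq I$ have length $4\eta^{-1/2}$. If Lemma~\ref{lemRigid} applied with $\bar x$ the midpoint of $J$, then by~\eqref{eqnQ} there would be a point of $J$ with $Q=\eta$. There we would have $V\le3\eta<h/100$, which is impossible. Therefore $\omega(J,h)\gtrsim h^2$, and $\int_JE_a\gtrsim h^\beta\gtrsim\int_JV^{2a+1}$ by~\eqref{eqnHolder}. Now cut $I$ into such intervals and one shorter interval.
\end{proof}

\begin{theorem}\label{thmStatic}
There are $y_n\in\R$ such that~\eqref{eqnTailQ} holds and
\begin{align}
 \Bigl\|V-\sum_nQ_{\kappa_n,y_n}\Bigr\|_\infty^{\beta}&\lesssim\sup_{0<h\le\kappa_1^2}\sqrt h\,\omega(\R,h)^a\le\int_\R E_a,\label{eqnStatic1}\\
 \Bigl\|V-\sum_nQ_{\kappa_n,y_n}\Bigr\|_{2a+1}^{2a+1}&\lesssim\int_\R E_a.\label{eqnStatic2}
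\end{align}
\end{theorem}

\begin{proof}
We construct a partition for Theorem~\ref{thmMatch}. Let $x_0$ be a point where $V$ is maximal. For $i\ge0$, let $x_{i+1}$ be the first point to the right of $x_i$ at which $V$ equals $10V(x_i)$ or $V(x_i)/10$. Define $x_{-1},x_{-2},\ldots$ in the same way, moving to the left. These points exist and tend to $\pm\infty$ because $V$ is positive, continuous and vanishes at infinity. On each \emph{step} $[x_i,x_{i+1}]$, any two values of $V$ differ by a factor of at most $100$.

Cut $\R$ at the local minima of the sequence $V(x_i)$ and call the pieces \emph{cells}. A cell $Z$ contains exactly one local maximum $x_i$ of this sequence, and $V(x_j)=10^{-|j-i|}V(x_i)$ for all $x_j\in Z$. Let $h=V(\bar x)$ be the maximum of $V$ on $[x_{i-1},x_{i+1}]$. Then
\begin{align}\label{eqnMono}
 V(x')\lesssim V(x)\quad\text{whenever }x'\in Z\text{ and }x\text{ lies between }\bar x\text{ and }x'.
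\end{align}
By~\eqref{eqnId}, $V(x)\ge h\E^{-h(x-\bar x)^2}$ on $[x_{i-1},x_{i+1}]$. Since $V(x_{i\pm1})\le h/10$, we conclude that $h/\E\le V\le h$ for $|x-\bar x|\le h^{-1/2}$, and that these points lie in $Z$. Let $Z^*$ be the union of $Z$ with the adjacent cells, and set
\begin{align*}
 e_Z=\sqrt h\,\omega(Z^*,h)^a,\qquad\eta_0=C_*h\bigl(\omega(Z^*,h)/h^2\bigr)^{a/\nu}>0,
\end{align*}
so that $\eta_0^\nu h^{1/4}=C_*^\nu e_Z$. Let $c>0$ be a small constant.

If $\eta_0>ch$, we put $\eta=h$ and $J=\emptyset$. Otherwise, Lemma~\ref{lemRigid} with $Z^*$ and $\eta_0$ provides a function $Q=Q_{k,y}$. We claim that $Q\le900\eta_0$ at each finite endpoint of $Z$, say at the right endpoint $x_j$. We may assume that $Q(x_j)\ge\eta_0$. If also $Q(x_{j+1})\ge\eta_0$, then~\eqref{eqnRigid} gives the contradiction
\begin{align*}
 4V(x_j)\ge Q(x_j)\ge\min\{Q(\bar x),Q(x_{j+1})\}\ge\tfrac{40}{9}V(x_j).
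\end{align*}
Hence $Q(x)=\eta_0$ for some $x\in[x_j,x_{j+1}]$, and $Q(x_j)\le4V(x_j)\le400V(x)\le900\eta_0$ as claimed. With $\eta=900\eta_0$ and $c$ small, $J=\{Q\ge\eta\}$ is therefore a core with $\bar x\in J\subseteq Z$ and $d_J\lesssim e_Z$.

In both cases, $\eta^\beta\lesssim e_Z$, and~\eqref{eqnMono} shows that $V\lesssim\eta$ on $Z\setminus J$. On either side of $x_i$, the sizes of $V$ on the steps that meet $Z\setminus J$ form a geometric sequence bounded by a multiple of $\eta$. Applying Corollary~\ref{corFlat} to these steps gives
\begin{align*}
 \int_{Z\setminus J}V^{2a+1}\lesssim\eta^\beta+\int_ZE_a.
\end{align*}
For the partition into the cores $J$ and the components of the sets $Z\setminus J$, we thus have $D_\infty\lesssim\sup_Ze_Z$ and $D_1\lesssim\sum_Ze_Z+\int_\R E_a$. Since $h\le\kappa_1^2$ and $\sum_Ze_Z\le3\int_\R E_a$ by~\eqref{eqnHolder}, the claim follows from Theorem~\ref{thmMatch}.
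\end{proof}

\section{Generalized soliton solutions}\label{secSol}

By a \emph{generalized soliton solution} we mean a locally uniform limit $q=-2V$ on $\R^2$ of multisolitons with uniformly bounded parameters $\kappa_n$, such that $q(\ledot,0)$ is decaying. By~\eqref{eqnStrip} and the equation, this is a classical solution with bounded derivatives of all orders. By the same bounds and the Arzel\`a--Ascoli theorem, every reflectionless decaying potential occurs as initial data.

The Lax equation shows that the operators $-d^2/dx^2+q(\ledot,t)$ are unitarily equivalent, and that the eigenfunctions can be chosen to satisfy
\begin{align}\label{eqnLax}
 \partial_tw_n=2V'w_n-4(V+\kappa_n^2)w_n',
\end{align}
where primes denote derivatives in $x$. The proof of Lemma~\ref{lemTrace} used decay only through discreteness of the negative spectrum. It thus applies at all times, and $q(\ledot,t)$ is decaying by~\eqref{eqnTailV}. For integrable data,~\eqref{eqnLax} gives the usual evolution of the norming constants, so these are the solutions of~\cite{hrmemy21,ec23}.

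From~\eqref{eqnLax} we obtain the conservation law $\partial_t(w_n^2)+j_n'=0$ with the flux
\begin{align}\label{eqnFlux}
 j_n=-4w_n'^2+(8\kappa_n^2-4V)w_n^2=-2(w_n^2)''+12(\kappa_n^2-V)w_n^2.
\end{align}

\begin{lemma}\label{lemInt}
For $m<n$, the function
\begin{align*}
 I_{mn}(t)=\iint_{x<x'}w_m(x,t)^2w_n(x',t)^2\,dx\,dx'
\end{align*}
satisfies
\begin{align}\label{eqnMonotone}
 \frac{d}{dt}I_{mn}=-12(\kappa_m^2-\kappa_n^2)\int_\R w_m^2w_n^2\,dx.
\end{align}
Consequently, $\int_\R w_m^2w_n^2\,dx\to0$ as $t\to\pm\infty$, and
\begin{align}\label{eqnInt}
 (\kappa_m^2-\kappa_n^2)\iint_{\R^2}w_m^2w_n^2\,dx\,dt\le\frac{\kappa_m\kappa_n}{3}.
\end{align}
\end{lemma}

\begin{proof}
The derivative of $I_{mn}$ is $\int(w_m^2j_n-w_n^2j_m)\,dx$. With the second form of the flux, the terms containing $V$ cancel, and those with second derivatives cancel after integration by parts. This proves~\eqref{eqnMonotone}, and~\eqref{eqnInt} follows from $0\le I_{mn}\le4\kappa_m\kappa_n$. Each $w_n$ is bounded in $H^1(\R)$, so by~\eqref{eqnLax} the integrable function $\int w_m^2w_n^2\,dx$ is Lipschitz in $t$. Hence it tends to zero.
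\end{proof}

\begin{theorem}\label{thmMain}
Let $q$ be a generalized soliton solution. Then there are measurable functions $y_n\colon\R\to\R$ such that the series in~\eqref{eqnR} converges uniformly and
\begin{align}\label{eqnUnif}
 \|R(\ledot,t)\|_\infty\to0,\qquad t\to\pm\infty.
\end{align}
If $q(\ledot,0)\in L^a(\R)$ with $1\le a<\infty$, they can be chosen so that in addition $\|R(\ledot,t)\|_a\to0$ and
\begin{align}\label{eqnMain}
 \|R\|_{L^p_tL^r_x(\R\times\R)}\le C_a\|q(\ledot,0)\|_a^{\frac{a}{2a-1}\left(2-\frac3p-\frac1r\right)}
\end{align}
for all $p,r\in[1,\infty]$ that satisfy~\eqref{eqnRange}. The constant $C_a$ depends only on $a$.
\end{theorem}

\begin{proof}
If $N\le1$, we can achieve $R=0$, so let $N\ge2$. In $E_1$, the terms with $n\ge l$ add up to at most $\kappa_1^2\kappa_l^2V$ by~\eqref{eqnTailV}, where $\kappa_l=0$ for $l>N$. Thus for $h\le\kappa_1^2$,
\begin{align*}
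 \sqrt h\,\omega(\R,h)\le\kappa_1^3\kappa_l^2+\kappa_1^2\sum_{m<n<l}\int_\R w_m^2w_n^2\,dx.
\end{align*}
As $l$ is arbitrary, Lemma~\ref{lemInt} shows that the error in~\eqref{eqnStatic1} with $a=1$ tends to zero as $t\to\pm\infty$. Take a locally finite partition of the time axis whose mesh tends to zero at $\pm\infty$. On each piece, use the centers that Theorem~\ref{thmStatic} provides at its left endpoint. Since $V_t$ is bounded, this proves~\eqref{eqnUnif}.

Now let $q(\ledot,0)\in L^a(\R)$, so that $\Sigma=\sum_n\kappa_n^{2a-1}\asymp\|q(\ledot,0)\|_a^a$ by~\eqref{eqnNorm}. Put $D(t)=\int E_a(x,t)\,dx$. The terms with $n\ge l$ contribute at most $2\kappa_1^{2a+2}\sum_{n\ge l}\kappa_n^{2a-1}$ to $D(t)$. Hence the positive function $D$ is continuous and tends to zero at $\pm\infty$. Moreover,~\eqref{eqnInt} gives
\begin{align*}
 \int_\R D(t)\,dt\le\frac13\sum_{m<n}(\kappa_m\kappa_n)^{2a-1}\le\frac{\Sigma^2}{6}.
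\end{align*}
The map $t\mapsto V(\ledot,t)$ is bounded in $L^a$ and Lipschitz in $L^\infty$, so it is uniformly continuous in $L^{2a+1}$. Choose the centers as before, but with the given $a$ and with a partition that is fine enough on every compact set of times. Then Theorem~\ref{thmStatic} yields
\begin{align*}
 \|R(\ledot,t)\|_\infty^{\beta}+\|R(\ledot,t)\|_{2a+1}^{2a+1}\lesssim D(t)
\end{align*}
for all $t$, and in particular~\eqref{eqnUnif}. From~\eqref{eqnTailQ} and~\eqref{eqnTailV} we also have $\|R(\ledot,t)\|_a^a\lesssim\Sigma$ and $\|R(\ledot,t)\|_\infty\lesssim\kappa_1^2\le\Sigma^{2/(2a-1)}$. This proves~\eqref{eqnMain} for
\begin{align*}
 (p,r)=(\beta,\infty),\quad(2a+1,2a+1),\quad(\infty,a),\quad(\infty,\infty).
\end{align*}
In the coordinates $(1/p,1/r)$, these are the vertices of the region~\eqref{eqnRange}, and the exponent in~\eqref{eqnMain} is affine. The other cases thus follow from H\"older's inequality.

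It remains to prove convergence in $L^a$. If $a=1$, then $\int R\,dx=0$. Since $q\le0$, this gives
\begin{align}\label{eqnScheffe}
 \|R\|_1=2\int_\R\max\{R,0\}\,dx\le2\sum_n\int_\R\min\{2Q_{\kappa_n,0},\|R\|_\infty\}\,dx,
\end{align}
which tends to zero by dominated convergence. If $a>1$, let $R_1=2\sum_{n<l}(Q_{\kappa_n,y_n}-w_n^2)$ and $R_2=R-R_1$. Then
\begin{align*}
 \|R\|_a^a\le\|R\|_\infty^{a-1}\|R_1\|_1+\|R\|_a^{a-1}\|R_2\|_a.
\end{align*}
The first term tends to zero for fixed $l$. The second is small for large $l$, uniformly in time, by~\eqref{eqnTailQ} and~\eqref{eqnTailV}.
\end{proof}

\section{Soliton collisions}\label{secCol}

We now show that Theorem~\ref{thmMain} is optimal. Let $\mathcal P$ be the set of all finite (possibly empty) or countable sums of functions $Q_{k,y}$ with arbitrary parameters. For a solution $q=-2V$, put
\begin{align}
 \dist_r(t)=\inf_{P\in\mathcal P}\|V(\ledot,t)-P\|_r.
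\end{align}
Then $\|R(\ledot,t)\|_r\ge2\,\dist_r(t)$ for every choice of centers. Let $-2V_*$ be the solution~\eqref{eqnHirota} with $N=2$, $\kappa_1=3$, $\kappa_2=2$ and $z_1=z_2=0$.

\begin{lemma}\label{lemTwo}
There are $\ell,c>0$ such that $\int_{-\ell}^\ell|f-P|\ge c$ whenever $P\in\mathcal P$ and $|f-V_*(\ledot,t)|\le2c$ on $[-\ell,\ell]$ for some $|t|\le c$.
\end{lemma}

\begin{proof}
It suffices to show that $U=V_*(\ledot,0)$ is not in the closure $\overline{\mathcal P}$ of $\mathcal P$ in $L^1_{\mathrm{loc}}(\R)$. We have $U\le9$, $\int U=10$ and, by~\eqref{eqnHirota}, $U(x)\asymp\E^{-4|x|}$.

Let $P\le U$ be a limit of $P_j\in\mathcal P$. Suppose first that on each bounded interval the supremum of all summands of $P_j$ tends to zero. Then $Q_{k,y}''\ge-6Q_{k,y}^2$ shows that $P$ is convex, and hence zero. Otherwise, along a subsequence there are summands $Q_{k_j,y_j}$ whose suprema over a fixed bounded interval are bounded away from zero. Then $k_j$ is bounded away from zero and $y_j$ is bounded by~\eqref{eqnQ}. Also $k_j$ is bounded, because $P_j$ is bounded in $L^1_{\mathrm{loc}}$. Passing to a limit, we find $Q_{k,y}$ with $P-Q_{k,y}\in\overline{\mathcal P}$. Since $Q_{k,y}\le U$, we have $k\ge2$ and $\int Q_{k,y}\ge4$.

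If $U\in\overline{\mathcal P}$, repeating this argument shows that $U$ is a sum of at most two functions $Q_{k,y}$ whose parameters $k$ add up to five. The decay of $U$ forces one of them to be two, so the other is three. But then $\max U>9$, a contradiction.
\end{proof}

\begin{theorem}\label{thmSharp}
If $1\le a<\infty$ and $p,r\in[1,\infty]$ violate~\eqref{eqnRange}, then there is a generalized soliton solution with $q(\ledot,0)\in L^a(\R)$ for which $\dist_r$ has no majorant in $L^p(0,\infty)$. Moreover, for every positive function $\varepsilon$ with $\varepsilon(t)\to0$ as $t\to\infty$, there is a generalized soliton solution with integrable initial data and
\begin{align}
 \limsup_{t\to\infty}\dist_\infty(t)/\varepsilon(t)=\infty.
\end{align}
\end{theorem}

\begin{proof}
We use the classical mechanism behind the phase shifts. In~\eqref{eqnHirota}, $V$ is the variance of $2\sum_{n\in X}\kappa_n$ when the sets $X$ have probabilities proportional to the corresponding terms. Suppose that, with $N$ fixed, $\zeta_n\to\pm\infty$ for $n\in X_\pm$, faster than any $|\log A_{mn}|$ grows. Then only sets that contain $X_+$ and avoid $X_-$ contribute in the limit. Up to $o(1)$, the solution is therefore the multisoliton formed by the remaining indices, with $2\zeta_n$ replaced by
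\begin{align}\label{eqnShift}
 2\zeta_n+\sum_{m\in X_+}\log A_{mn}.
\end{align}

\emph{Step 1: A block with many collisions.} Fix an integer $L\ge1$ and $\alpha\in\{1,L\}$, and let $\Lambda\to\infty$. Take $L$ fast solitons with parameters $3+i\Lambda^{-2}$ and $L$ slow ones with parameters $2+j\Lambda^{-2}$, where $1\le i,j\le L$. The labels $i,i'$ will refer to the first group and $j,j'$ to the second. Choose the positions so that
\begin{align*}
 z_i+\frac1{2\kappa_i}\sum_{i'<i}\log A_{ii'}&=-20\alpha i\Lambda-\frac{i-1}{2}\log5,\\
 z_j+\frac1{2\kappa_j}\sum_{j'>j}\log A_{jj'}&=20j\Lambda-\frac{L-j}{3}\log5,
\end{align*}
and consider the points
\begin{align*}
 t_{ij}=(\alpha i+j)\Lambda,\qquad x_{ij}=(16\alpha i+36j)\Lambda-\Bigl(\frac{i-1}{2}+\frac{L-j}{3}\Bigr)\log5.
\end{align*}
All $|\log A_{mn}|$ are $O(\log\Lambda)$. At $(x_{ij},t_{ij})$ we have
\begin{align*}
 \zeta_{i'}=60\alpha(i-i')\Lambda+O(\log\Lambda),\qquad\zeta_{j'}=40(j'-j)\Lambda+O(\log\Lambda).
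\end{align*}
So $X_+$ consists of all $i'<i$ and $j'>j$, and only $i$ and $j$ remain. Since $A_{mn}\to1/25$ between the two groups, their shifted phases~\eqref{eqnShift} tend to zero. Hence $V(x_{ij}+\ledot,t_{ij}+\ledot)\to V_*$ locally uniformly. We fix $\Lambda$ so large that the error is at most $c$ on $[-\ell,\ell]\times[-c,c]$ for all $i,j$, and call this solution a \emph{block}. It comes with $L^2$ disjoint rectangles centered at the points $(x_{ij},t_{ij})$.

For $\alpha=L$, these lie at $L^2$ different times. For $\alpha=1$, there are at least $L$ times that carry at least $L/2$ of them each. Consider any solution that is within $c$ of the block on these rectangles. By Lemma~\ref{lemTwo}, for a suitable $\alpha$ every majorant of its function $\dist_r$ has $L^p(0,\infty)$ norm
\begin{align*}
 \gtrsim L^\vartheta,\qquad\vartheta=\frac1p+\max\Bigl\{\frac1p,\frac1r\Bigr\}.
\end{align*}
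The scaling $V\mapsto\lambda^2V(\lambda x,\lambda^3t)$ multiplies this bound by $\lambda^{2-3/p-1/r}$ and the tolerance $c$ by $\lambda^2$.

\emph{Step 2: Infinitely many blocks.} Failure of~\eqref{eqnRange} means that $2-3/p-1/r<s\vartheta$ for some $s\in(0,2a-1)$. For $l\ge1$, take a block with $L_l=\lceil\lambda_l^{-s}\rceil$, scaled by $\lambda_l=4^{-l}$. Its parameters lie in $(2\lambda_l,4\lambda_l)$. The lower bounds from Step~1 tend to infinity with $l$, whereas $\sum_lL_l\lambda_l^{2a-1}<\infty$.

Suppose that a multisoliton $V_{l-1}$ has been built from the first $l-1$ blocks. Translate the $l$-th block by an arbitrary $\tau_l\ge0$ in time and by $-Y$ in space. Subtract $\sum_m\log A_{mn}$ from each of its phases $2\zeta_n$, where $m$ runs through the old indices, and let $V_l$ be the multisoliton formed by all old and new indices. As $Y\to\infty$, the mechanism above shows that $V_l\to V_{l-1}$ and that $V_l(\ledot-Y,\ledot+\tau_l)$ tends to the $l$-th block, both locally uniformly. We can thus choose $Y$ at each step so large that the $V_l$ converge locally uniformly, with a limit $V$ that is within $c\lambda_l^2$ of the $l$-th translated block on its rectangles for every $l$. By~\eqref{eqnTailV} and Fatou's lemma, $V(\ledot,0)\in L^a(\R)$. This proves the first claim.

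For the second claim, take $L_l=1$ and $\tau_l\to\infty$ so that $\varepsilon(t)\le\lambda_l^3$ for $t\ge\tau_l$. The initial data are then integrable, and $\dist_\infty(t)\gtrsim\lambda_l^2$ at some time $t\ge\tau_l$.
\end{proof}

\section{Phase shifts}\label{secPhase}

We finally decide when the centers can be replaced by straight lines.

\begin{theorem}\label{thmPhase}
Let $q$ be a generalized soliton solution and let $y_n$ be any functions for which $\|R(\ledot,t)\|_\infty\to0$ as $t\to\infty$. If $q(\ledot,0)\in L^1(0,\infty)$, then the limit
\begin{align}\label{eqnXi}
 \xi_n=\lim_{t\to\infty}\kappa_n\bigl(y_n(t)-4\kappa_n^2t\bigr)
\end{align}
exists in $\R$ for every $n$. Otherwise, it does so for no $n$.
\end{theorem}

\begin{proof}
In this proof, constants may depend on $q$ and $n$.

\emph{Step 1: Localization.} We show by induction that $V(y_n(t)+\ledot,t)\to Q_{\kappa_n,0}$ locally uniformly. If this holds for all smaller indices, then $y_1,\ldots,y_n$ move infinitely far apart, because $V\ge\sum_{m\le n}Q_{\kappa_m,y_m}-o(1)$. For the same reason, every local limit of $V(y_n(t)+\ledot,t)$ is at least $Q_{\kappa_n,0}$. If such a limit were different from $Q_{\kappa_n,0}$, we would find $n$ test functions with disjoint supports near $y_1,\ldots,y_n$ and Rayleigh quotients below $-\kappa_n^2$. This contradicts the min-max principle and completes the induction. Thus $Q_{\kappa_n,y_n(t)}^{1/2}$ is an approximate eigenfunction for the simple isolated eigenvalue $-\kappa_n^2$, and so
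\begin{align}\label{eqnLoc}
 \|w_n(\ledot,t)^2-Q_{\kappa_n,y_n(t)}\|_1\to0.
\end{align}

\emph{Step 2: The flux.} By~\eqref{eqnFlux}, $j_n=4\kappa_n^2w_n^2+4U_n$ with
\begin{align}\label{eqnU}
 U_n=(\kappa_n^2-V)w_n^2-w_n'^2=\sum_{m\ne n}\frac{W_{mn}^2}{\kappa_n^2-\kappa_m^2}.
\end{align}
Indeed, both expressions vanish at infinity and have the derivative $V(w_n^2)'-V'w_n^2$. For intervals $I$ of length one and $m\ne n$, one has
\begin{align}\label{eqnComp}
 \sup_I(w_m^2+w_m'^2)\lesssim\int_Iw_m^2,\qquad\int_IW_{mn}^2\asymp\int_Iw_m^2w_n^2\asymp\int_Iw_m^2\int_Iw_n^2,
\end{align}
uniformly in $m$, $I$ and $t$. To see this, translate $I$ to $[0,1]$ and normalize both solutions in $L^2(0,1)$. They then lie in a compact subset of $C^2[0,1]$. Any limit pair consists of nontrivial solutions for the same potential at different energies, so neither their product nor their Wronskian vanishes identically. This proves~\eqref{eqnComp}. It follows that
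\begin{align}\label{eqnUBound}
 \int_\R|U_n|\,dx\lesssim\sum_{m\ne n}\int_\R w_m^2w_n^2\,dx,
\end{align}
which tends to zero by Lemma~\ref{lemInt} and~\eqref{eqnTailV}. We will use the functions
\begin{align}\label{eqnF}
 F_n(x,t)=\int_{-\infty}^{x+4\kappa_n^2t}w_n(x',t)^2dx',\qquad\partial_tF_n(x,t)=-4U_n(x+4\kappa_n^2t,t).
\end{align}

\emph{Step 3: Sufficiency.} Let $q(\ledot,0)\in L^1(0,\infty)$. By~\eqref{eqnMonotone} and the exponential decay of $w_n$,
\begin{align*}
 \sum_{m>n}\int_0^\infty\!\!\int_\R w_m^2w_n^2\,dx\,dt\lesssim\sum_{m>n}I_{nm}(0)\le\int_\R w_n(x,0)^2\int_x^\infty V(x',0)\,dx'\,dx<\infty.
\end{align*}
Together with~\eqref{eqnInt} for $m<n$ and~\eqref{eqnUBound}, this shows that $U_n$ is integrable on $\R\times(0,\infty)$. Hence $\|F_n(\ledot,t)-F_n(\ledot,t')\|_1\to0$ as $t,t'\to\infty$. By~\eqref{eqnLoc}, we have
\begin{align*}
 F_n(x,t)=\kappa_n+\kappa_n\tanh\bigl(\kappa_n(x+4\kappa_n^2t-y_n(t))\bigr)+o(1)
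\end{align*}
uniformly in $x$. Therefore $y_n(t)-4\kappa_n^2t$ satisfies the Cauchy criterion.

\emph{Step 4: Necessity.} Suppose that~\eqref{eqnXi} exists for some $n$, and let $B_t=[4\kappa_n^2t,4\kappa_n^2t+1]$. Integrating~\eqref{eqnF} gives $4\int_0^\tau\int_{B_t}U_n\,dx\,dt\le2\kappa_n$ for all $\tau>0$. In~\eqref{eqnU}, the terms with $m>n$ are nonnegative, and those with $m<n$ are integrable on $\R^2$ by~\eqref{eqnComp} and~\eqref{eqnInt}. Moreover, $\int_{B_t}w_n^2\gtrsim1$ for $t\ge0$ by~\eqref{eqnLoc}. Using~\eqref{eqnComp}, we obtain
\begin{align}\label{eqnLine}
 \sum_{m>n}\int_0^\infty\!\!\int_{B_t}w_m^2\,dx\,dt<\infty.
\end{align}
Fix $m>n$. Step~2 for the index $m$ gives $\|F_m(\ledot,t)-F_m(\ledot,0)\|_1=o(t)$. As $F_m$ increases in $x$ and $\kappa_m<\kappa_n$, the integral of $w_m^2$ over $x>4\kappa_n^2t$ tends to zero. The flux of $w_m^2$ through the line $x=4\kappa_n^2t$ is $\lesssim\int_{B_t}w_m^2$ in modulus by~\eqref{eqnFlux} and~\eqref{eqnComp}, uniformly in $m$. Consequently,
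\begin{align*}
 \int_0^\infty w_m(x,0)^2dx\lesssim\int_0^\infty\!\!\int_{B_t}w_m^2\,dx\,dt.
\end{align*}
Summing over $m>n$ and using~\eqref{eqnLine} shows that $V(\ledot,0)\in L^1(0,\infty)$.
\end{proof}

\begin{corollary}
Let $q$ be a generalized soliton solution with $q(\ledot,0)\in L^{3/2}(\R)$. There are constants $\xi_n$ such that
\begin{align}
 q(x,t)=-\sum_{n=1}^N\frac{2\kappa_n^2}{\cosh^2(\kappa_nx-4\kappa_n^3t-\xi_n)}+o(1)
\end{align}
uniformly in $x$ as $t\to\infty$ if and only if $q(\ledot,0)\in L^1(0,\infty)$. If $q(\ledot,0)\in L^1(\R)$, then the error tends to zero in $L^r(\R)$ for every $r\in[1,\infty]$.
\end{corollary}

\begin{proof}
Necessity is contained in Theorem~\ref{thmPhase}. For sufficiency, note that $\sum_n\kappa_n^2<\infty$ by~\eqref{eqnNorm}. Dominated convergence and Theorem~\ref{thmPhase} then allow us to replace the centers from Theorem~\ref{thmMain} by the lines~\eqref{eqnLines}. The last claim follows from~\eqref{eqnScheffe}, which holds for any centers.
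\end{proof}

By~\eqref{eqnLoc}, the constants $\xi_n$ do not depend on the choice of centers. For integrable data they are therefore given by the explicit formula in~\cite[Theorem~4.1]{ec23}.

\begin{remark}\label{remRad}
The reflectionless hypothesis cannot be dropped from Theorem~\ref{thmMain}. For $a=1$, the range~\eqref{eqnRange} contains $(p,r)=(4,2)$. Suppose that a Schwartz solution satisfies $R\in L^4_tL^2_x$. Then $R\to0$ in $L^2$ along a sequence of times, and hence also uniformly. The min-max argument in Step~1 above shows that the centers separate along this sequence, so that $\|q(\ledot,0)\|_2^2=\frac{16}{3}\sum_n\kappa_n^3$. By the trace formula of Zakharov and Faddeev~\cite{zafa71}, this equality holds only if the reflection coefficient vanishes.
\end{remark}

\begin{thebibliography}{XX}

\bibitem{do26}
B.\ Doyon, {\em Where solitons are in a KdV soliton gas}, arXiv:2605.18093.

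\bibitem{ec23}
J.\ Eckhardt, {\em Long-time asymptotics for the Korteweg--de Vries equation with integrable reflectionless initial data}, arXiv:2311.01878.

\bibitem{gagrkrmi74}
C.\ S.\ Gardner, J.\ M.\ Greene, M.\ D.\ Kruskal and R.\ M.\ Miura, {\em Korteweg--de Vries equation and generalizations. VI. Methods for exact solution}, Comm.\ Pure Appl.\ Math.\ {\bf 27} (1974), 97--133.

\bibitem{gage26}
L.\ Gassot and P.\ G\'erard, {\em Infinite-order multisoliton solutions to the Benjamin--Ono equation and soliton resolution}, arXiv:2603.15419.

\bibitem{gekazh92}
F.\ Gesztesy, W.\ Karwowski and Z.\ Zhao, {\em Limits of soliton solutions}, Duke Math.\ J.\ {\bf 68} (1992), 101--150.

\bibitem{gl65}
J.\ Glimm, {\em Solutions in the large for nonlinear hyperbolic systems of equations}, Comm.\ Pure Appl.\ Math.\ {\bf 18} (1965), 697--715.

\bibitem{hi71}
R.\ Hirota, {\em Exact solution of the Korteweg--de Vries equation for multiple collisions of solitons}, Phys.\ Rev.\ Lett.\ {\bf 27} (1971), 1192--1194.

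\bibitem{hrmemy21}
R.\ Hryniv, B.\ Melnyk and Y.\ Mykytyuk, {\em Inverse scattering for reflectionless Schr\"odinger operators with integrable potentials and generalized soliton solutions for the KdV equation}, Ann.\ Henri Poincar\'e {\bf 22} (2021), 487--527.

\bibitem{lith76}
E.\ H.\ Lieb and W.\ E.\ Thirring, {\em Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in {\em Studies in Mathematical Physics}, 269--303, Princeton University Press, Princeton, 1976.

\bibitem{ma91}
V.\ A.\ Marchenko, {\em The Cauchy problem for the KdV equation with nondecreasing initial data}, in {\em What is integrability?}, 273--318, Springer, Berlin, 1991.

\bibitem{mame05}
Y.\ Martel and F.\ Merle, {\em Asymptotic stability of solitons of the subcritical gKdV equations revisited}, Nonlinearity {\bf 18} (2005), 55--80.

\bibitem{no92}
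V.\ Yu.\ Novoksh\"enov, {\em Reflectionless potentials and soliton series of the KdV equation}, Theoret.\ and Math.\ Phys.\ {\bf 93} (1992), 1279--1291.

\bibitem{pati26}
H.-Y.\ Pan and S.-F.\ Tian, {\em Soliton resolution conjecture and soliton gases for the Benjamin--Ono equation with infinite-order multisolitons in the sharp well-posedness space}, arXiv:2610.38198.

\bibitem{plve09}
F.\ Planchon and L.\ Vega, {\em Bilinear virial identities and applications}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ (4) {\bf 42} (2009), 261--290.

\bibitem{ta72}
S.\ Tanaka, {\em On the $N$-tuple wave solutions of the Korteweg--de Vries equation}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ {\bf 8} (1972/73), 419--427.

\bibitem{tao07}
T.\ Tao, {\em Two remarks on the generalised Korteweg--de Vries equation}, Discrete Contin.\ Dyn.\ Syst.\ {\bf 18} (2007), 1--14.

\bibitem{wato72}
M.\ Wadati and M.\ Toda, {\em The exact $N$-soliton solution of the Korteweg--de Vries equation}, J.\ Phys.\ Soc.\ Japan {\bf 32} (1972), 1403--1411.

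\bibitem{we96}
T.\ Weidl, {\em On the Lieb--Thirring constants $L_{\gamma,1}$ for $\gamma\geq 1/2$}, Comm.\ Math.\ Phys.\ {\bf 178} (1996), 135--146.

\bibitem{zafa71}
V.\ E.\ Zakharov and L.\ D.\ Faddeev, {\em Korteweg--de Vries equation: a completely integrable Hamiltonian system}, Funct.\ Anal.\ Appl.\ {\bf 5} (1971), 280--287.

\end{thebibliography}

\end{document}
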